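# Network-independent persistent synchronisation: a classification of the coupling functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Pereira, Eldering, Rasmussen and Veneziani proved that strongly coupled diffusive networks synchronise locally, and that synchronisation persists under perturbation. Their basin radius, overshoot constant and admissible perturbation size all depend on the network. We determine exactly the $C^2$ coupling functions for which all three can be chosen independently of the network. We call these functions *split*. For every other coupling function, uniformity fails already on unweighted undirected trees, however strong the coupling. The class is not determined by the linearisation of the coupling, or even by its Taylor series. For split couplings with constant speeds, which include all couplings whose derivative at zero is a positive scalar, we also find the coupling threshold, the decay rate and the synchronisation error up to constant factors on every network. They are governed by the mixing time rather than the spectral gap.

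## 1. Introduction

### 1.1 Setting

We study
$$\dot x_i=f(t,x_i)+g_i(t,x_i)+\alpha\sum_{j=1}^nW_{ij}\,h(x_j-x_i),\qquad x_i\in\mathbb R^m,\quad i=1,\dots,n.\tag{1}$$

A *network* is a matrix $W\ge0$ of size $n\ge2$ with zero diagonal. It need not be symmetric. Its Laplacian is $L=\operatorname{diag}(\sum_jW_{ij})-W$. It is *connected* if some node can be reached from every node along edges $i\to j$ with $W_{ij}>0$. Then $0$ is a simple eigenvalue of $L$, and the least real part $\lambda$ of the other eigenvalues is positive.

Throughout, $h$ is $C^2$, $h(0)=0$, and $\Gamma=Dh(0)$ is invertible. For $f$ we use the following condition, which is implied by Assumption A1′ of [1].

**(F)** The map $f$ is continuous. There are a nonempty open set $U$ with $C^1$ boundary (possibly empty) and numbers $\iota,\Delta>0$ with two properties.

- $\langle f(t,x),q_x\rangle\ge\iota$ on $\partial U$, where $q_x$ is the inner unit normal.
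- On the $\Delta$-neighbourhood $U_\Delta$ of $U$, the derivative $D_xf$ is bounded and uniformly continuous in $x$, uniformly in $t$.

The perturbations $g_i$ are continuous, with $|g_i|\le\varepsilon$ on $\mathbb R\times U_\Delta$. For $X=(x_1,\dots,x_n)$ put
$$\|X\|=\max_i|x_i|,\qquad \operatorname{osc}X=\max_{i,j}|x_i-x_j|.$$
A solution is *$\delta$-admissible* if all $x_i(t_0)$ lie in $U$ and $\operatorname{osc}X(t_0)\le\delta$.

### 1.2 Previous results

Let $\gamma$ be the least real part of a product of a nontrivial eigenvalue of $L$ and an eigenvalue of $\Gamma$. Theorems 1 and 2 of [1] state that if $\gamma>0$ and $\alpha>\rho/\gamma$, with $\rho=\rho(f,\Gamma)$, then there are $\delta,\varepsilon_0,C>0$ such that
$$\operatorname{osc}X(t)\le Ce^{-(\alpha\gamma-\rho)(t-t_0)}\operatorname{osc}X(t_0)+\frac{C\varepsilon}{\alpha\gamma-\rho}\tag{2}$$
for $\varepsilon\le\varepsilon_0$ and all $\delta$-admissible solutions. (The estimate is written pair by pair in [1], but its right side must be read as a maximum over pairs.)

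All three constants depend on the network. Corollary 3 of [1] gives a size-independent constant for the *average* error on symmetric networks, but its $\delta$ and $\varepsilon_0$ still depend on the network. The introduction of [1] poses the problem of describing the coupling functions that lead to persistent synchronisation.

The closest later results that I know are these.

- Maia, Macau and Pereira [2] allow non-identical coupling functions. The tolerated mismatch depends on the graph.
- For *linear* coupling, non-Euclidean or node-by-node estimates are available. Aminzare and Sontag [3] treat lines, stars, complete graphs and their products. Jardón-Kojakhmetov, Kuehn and Longo [4] treat time-dependent weights with $h(x)=x$. Ardelean, Casadei and Frasca [5] treat linear agents under a small-gain condition.
- De Pasquale, Smith, Bullo and Valcher [6] develop contraction theory for Dobrushin's ergodic coefficient. For $h(x)=x$, network-independent bounds follow easily from Dobrushin's inequality, and I do not claim that case as new.
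- For *nonlinear* coupling, DeLellis, di Bernardo and Liuzza [7] give sufficient conditions using quadratic Lyapunov functions. Su, Carrasco, Esnaola and Su [8] give locally checkable conditions for $L^2$ estimates with scalar sector-bounded couplings.
- Sorrentino and Nathe [9] observe numerically that spectral measures of synchronisability do not capture the size of the basin, and they call for a different measure.

To my knowledge, no earlier work characterises the coupling functions for which $\delta,\varepsilon_0,C$ can be made independent of the network.

### 1.3 Results

**Definition.** The function $h$ is *split* if there are a decomposition $\mathbb R^m=E_1\oplus\dots\oplus E_k$ with projections $\pi_a$, continuous real functions $c_a$ with $\beta_a:=c_a(0)>0$, and $K>0$ such that
$$|\pi_ah(x)-c_a(x)\,\pi_ax|_2\le K|\pi_ax|_2^2\qquad(a=1,\dots,k)\tag{3}$$
for all $x$ near $0$. It has *constant speeds* if one can take $c_a\equiv\beta_a$.

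For split $h$ we have $\Gamma=\sum_a\beta_a\pi_a$. We then use the norm $|x|=\max_a|\pi_ax|_2$ and put $\beta=\min_a\beta_a$, so that $\gamma=\beta\lambda$. We let $\rho>0$ be a bound for the operator norm of $D_xf$ on $\mathbb R\times U_\Delta$.

The first theorem does not depend on the choice of norm.

**Theorem 1 (classification).** *The following are equivalent.*

**(a)** *$h$ is split.*

**(b)** *For every $f$ satisfying (F) there are $\delta,\varepsilon_0,C>0$, depending only on $f$ and $h$, with the following property. For every connected network there is $\theta=\theta(W,h)>0$ such that, if $\alpha\ge C\theta$ and $\varepsilon\le\varepsilon_0$, every $\delta$-admissible solution exists for all $t\ge t_0$ and satisfies*
$$\operatorname{osc}X(t)\le Ce^{-\alpha(t-t_0)/\theta}\operatorname{osc}X(t_0)+C\theta\varepsilon/\alpha .$$

**(c)** *For some $f$ satisfying (F) there are $\delta,C>0$ with the following property. For every finite unweighted undirected tree there are arbitrarily large $\alpha$ for which every $\delta$-admissible solution with $g=0$ and $t_0=0$ satisfies $\operatorname{osc}X(t)\le C\operatorname{osc}X(0)$ for $t\ge0$, as long as it exists.*

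Condition (a) is easy to check.

- If $\Gamma=\beta I$ with $\beta>0$, then $h$ is split with constant speeds, whatever its nonlinear terms.
- So is every componentwise coupling $(h_1(x^1),\dots,h_m(x^m))$ with all $h_a'(0)>0$.
- A linear $h$ is split exactly when $\Gamma$ is diagonalisable with positive eigenvalues.
- If $\Gamma$ has $m$ distinct positive eigenvalues, then $h$ is split exactly when, in eigencoordinates, each component $h_a$ vanishes on $\{x^a=0\}$ near $0$.

For example, in coordinates $(u,v)$ on $\mathbb R^2$, the functions $(u,2v)$, $(u+v^3,v)$ and $(u+uv^2,2v)$ are split. The functions $(u+v^3,2v)$ and $(u+e^{-1/v^2},2v)$ are not. All five satisfy the hypotheses of [1] on every connected network. The first and last have the same Taylor series, so no criterion based on linearisation, such as the master stability function, can decide (b).

For a stochastic matrix $P$, let
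$$d(P)=\tfrac12\max_{i,j}\sum_k|P_{ik}-P_{jk}|$$
be its Dobrushin coefficient. Put $P_t=e^{-tL}$ and $d(t)=d(P_t)$. The *mixing time* is
$$\tau=\min\{t:\ d(t)\le1/e\}.$$

**Theorem 2 (explicit estimates).** *Let $h$ be split with constant speeds, let $f$ satisfy (F), and let the network be connected.*

**(i)** *There are $\delta,\varepsilon_0>0$, depending only on $f$ and $h$, such that for $\alpha\ge2\rho\tau/\beta$ and $\varepsilon\le\varepsilon_0$, every $\delta$-admissible solution satisfies, for all $t\ge t_0$,*
$$\operatorname{osc}X(t)\le18\,e^{-\alpha\beta(t-t_0)/(5\tau)}\operatorname{osc}X(t_0)+850\,\frac{\tau\varepsilon}{\alpha\beta}.$$

**(ii)** *For every $\alpha>\rho/\gamma$ there is $T>0$ with $e^{\rho T}d(\alpha\beta T)\le1/4$. For any such $T$ put $E=e^{\rho T}$. There are $\delta,\varepsilon_0>0$, depending only on $f$, $h$ and an upper bound for $E$, such that for $\varepsilon\le\varepsilon_0$ every $\delta$-admissible solution satisfies, for all $t\ge t_0$,*
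$$\operatorname{osc}X(t)\le4E\,2^{-(t-t_0)/T}\operatorname{osc}X(t_0)+14E^2T\varepsilon.\tag{4}$$
*If $D_xf$ is Lipschitz in $x$, uniformly in $t$, one can take $\delta=c(f,h)E^{-4}$. If $g=0$ and $0<\mu<\alpha\gamma-\rho$, these solutions also satisfy $\operatorname{osc}X(t)\le C'e^{-\mu(t-t_0)}\operatorname{osc}X(t_0)$, where $C'$ may also depend on $W,\alpha,\mu$.*

**(iii)** *Part (i) is sharp up to constant factors on every connected network. Suppose that $0\in U$ and $f(t,x)=\sigma x$ near $0$, with $\sigma\ge0$. If $\operatorname{osc}X(t)\le Ce^{-\mu t}\operatorname{osc}X(0)$ for $g=0$ and all sufficiently small $X(0)$, then*
$$\sigma+\mu\le(1+\ln C)\,\alpha\beta/\tau .$$
*Moreover, for all small $\varepsilon$ there are perturbations of size at most $\varepsilon$ for which the solution with $X(0)=0$ reaches $\operatorname{osc}X\ge\tau\varepsilon/(2\alpha\beta)$.*

For these couplings, part (ii) recovers the threshold and rate in (2), after an arbitrarily small increase of $\rho$, and makes the dependence on the network explicit. Part (i) removes that dependence from the constants.

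For symmetric $W$ we have $d(t)\le\sqrt n\,e^{-\lambda t}$. Hence (i) applies once $\alpha\gamma\ge\rho(2+\ln n)$. For Lipschitz $D_xf$, part (ii) gives the basin radius $c\,(16n)^{-2\rho/(\alpha\gamma-\rho)}$ for all $\alpha>\rho/\gamma$.

By (iii), $\tau$ cannot be replaced by $1/\lambda$ in (i). Indeed $\lambda\tau$ has order $\ln n$ on bounded-degree expanders, and order $n$ on the directed path.

**Methods.** Sufficiency rests on adding a convex quadratic to a linear observable, a device familiar from the harmonic map heat flow. For necessity we treat networks as circuits and construct a maximal set of values that they can produce. The geometry of this set forces (3). The observation that normals to an invariant region must be left eigenvectors comes from the theory of Chueh, Conley and Smoller [10] for parabolic systems. Here no invariant region is assumed. It has to be constructed, and it is not known in advance to be convex or smooth.

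## 2. Sufficiency

We use the following standard facts [6, 11]. The coefficient $d$ is submultiplicative, and
$$\operatorname{osc}\big((P\otimes I)X\big)\le d(P)\operatorname{osc}X$$
for every norm on $\mathbb R^m$. Also, $d(P)$ is the operator norm of $P$ on $\mathbb R^n/\mathbb R\mathbf 1$ normed by $\operatorname{osc}$. In particular $d(t)^{1/t}\to e^{-\lambda}$, which gives the existence of $T$ in Theorem 2(ii).

Let $h$ be split and put $\kappa=4K/\beta$. Choose $r>0$ such that $2\kappa r\le1$, and such that (3) and $\beta_a/2\le c_a(x)\le2\beta_a$ hold for $|x|\le2r$.

### 2.1 Comparison with a linear system

The error in the next lemma does not depend on $W$ or $\alpha$.

**Lemma 3.** *Suppose that $\dot y_i=\alpha\sum_jW_{ij}h(y_j-y_i)+p_i(t)$, with $p_i$ continuous, and that $\|Y(t)\|\le r$ on $[0,T]$. Let $P^a(t,s)$ be the stochastic evolution matrices of*
$$\dot\psi_i=\sum_jw^a_{ij}(t)(\psi_j-\psi_i),\qquad w^a_{ij}(t)=\alpha W_{ij}\,c_a(y_j(t)-y_i(t)).$$
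*Put $\mathcal P(t,s)=\sum_aP^a(t,s)\otimes\pi_a$ and $B(t)=\|Y(0)\|+\int_0^t\|p\|$. Then $\|Y(t)\|\le B(t)$ and*
$$\Big\|Y(t)-\mathcal P(t,0)Y(0)-\int_0^t\mathcal P(t,s)p(s)\,ds\Big\|\le\kappa B(t)^2.\tag{5}$$

*Proof.* Fix $a$ and $\ell\in E_a$ with $|\ell|_2\le1$. Put $u_i=\pi_ay_i$ and $\phi(u)=\langle\ell,u\rangle+\kappa|u|_2^2$. Then $|\nabla\phi(u_i)|_2\le2$ and
$$\langle\nabla\phi(u_i),u_j-u_i\rangle=\phi(u_j)-\phi(u_i)-\kappa|u_j-u_i|_2^2 .$$
By (3),
$$\begin{aligned}\frac d{dt}\phi(u_i)\le{}&\sum_jw^a_{ij}\big(\phi(u_j)-\phi(u_i)\big)+\alpha\sum_jW_{ij}\big(2K-\kappa c_a(y_j-y_i)\big)|u_j-u_i|_2^2\\&+\langle\ell,\pi_ap_i\rangle+2\kappa\|Y\|\,\|p\|.\end{aligned}$$
The second sum is nonpositive by the choice of $\kappa$.

Let $\mathcal E(t)$ be the vector inside the norm in (5), and put $S(t)=\|Y(0)\|^2+2\int_0^t\|Y\|\|p\|$. Since the matrices $P^a$ are stochastic, variation of constants gives
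$$\langle\ell,\pi_a\mathcal E_i(t)\rangle+\kappa|u_i(t)|_2^2\le\kappa S(t).$$
Taking $\ell=0$, for all $a$ and $i$, gives $\|Y\|^2\le S$. Thus $\dot S\le2\sqrt S\,\|p\|$, and so $\|Y\|\le\sqrt S\le B$. Maximising over $\ell$ gives (5). ∎

For non-constant speeds we need a robust version of $\tau$. Let $\tau^*=\tau^*(W)$ be a time with the following property: for all continuous weights $w_{ij}(t)\in[W_{ij}/2,2W_{ij}]$, the evolution matrix over any interval of length at least $\tau^*$ has Dobrushin coefficient at most $1/4$.

Such a time exists. If $V$ is the largest row sum of $W$, the evolution matrix over a unit interval is entrywise at least $e^{-2V}e^{W/2}$. This matrix has a strictly positive column because $W$ is connected. So the coefficient over a unit interval is at most some $1-c(W)<1$, and submultiplicativity applies.

### 2.2 One time step

Distances to $U$ are Euclidean. Note that $|x|_2\le m|x|$.

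Shrink $\Delta$ so that $|f(t,x)-f(t,\bar x)|_2\le\iota/2$ whenever $x\in U_\Delta\setminus\overline U$ and $\bar x\in\partial U$ is a nearest point. The vector $x-\bar x$ points along the outer normal at $\bar x$. Hence solutions of $\dot s=f(t,s)$ starting in $U_\Delta$ satisfy
$$\operatorname{dist}(s(t),U)\le\big(\operatorname{dist}(s(0),U)-\iota t/2\big)_+.\tag{6}$$
They do not blow up, since $|\dot s(t)|$ is at most $|f(t,s(0))|$ plus $\rho$ times the length travelled.

Shrink $r$ so that $mr<\Delta/2$. Let $\omega$ be a nondecreasing modulus of continuity of $D_xf$ in $x$.

Consider a solution of (1) on an interval of any length $T>0$, which we label $[0,T]$. Put
$$D=\operatorname{osc}X(0),\qquad E=e^{\rho T},\qquad M=E(D+\varepsilon T).$$
Assume that $\operatorname{dist}(x_1(0),U)\le\Delta/2$ and $M<r$.

Let $s$ solve $\dot s=f(t,s)$ with $s(0)=x_1(0)$, and put $y_i=x_i-s$. While $\|Y\|\le r$, Lemma 3 applies with $p_i=f(t,x_i)-f(t,s)+g_i$. Since $\|p\|\le\rho\|Y\|+\varepsilon$, we get $\dot B\le\rho B+\varepsilon$. Therefore the bound $r$ is never reached, the solution exists on $[0,T]$, and
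$$\|Y(t)\|\le B(t)\le M\qquad(0\le t\le T).\tag{7}$$

**Constant speeds.** Here $\mathcal P(t,t')=e^{-\alpha(t-t')L\otimes\Gamma}$. Put $A(t)=D_xf(t,s(t))$, and let $Z$ solve
$$\dot Z=(I\otimes A-\alpha L\otimes\Gamma)Z,\qquad Z(0)=Y(0).$$
The function $\tilde Z(t)=(P_{\alpha\beta(T-t)}\otimes I)Z(t)$ solves the same equation with $\Gamma-\beta I$ in place of $\Gamma$. The semigroup
$$e^{-\alpha tL\otimes(\Gamma-\beta I)}=\sum_aP_{\alpha(\beta_a-\beta)t}\otimes\pi_a$$
does not increase $\operatorname{osc}$. Variation of constants and Gronwall's inequality give
$$\operatorname{osc}Z(T)=\operatorname{osc}\tilde Z(T)\le E\operatorname{osc}\tilde Z(0)\le E\,d(\alpha\beta T)D.$$

Next, $\|p-(I\otimes A)Y\|\le\omega(M)M+\varepsilon$. So (5) gives
$$\|Y(t)-Z(t)\|\le\rho\int_0^t\|Y-Z\|+T\omega(M)M+T\varepsilon+\kappa M^2.$$
A second application of Gronwall's inequality yields
$$\operatorname{osc}X(T)\le E\,d(\alpha\beta T)D+2E^2\big(T\omega(M)+\kappa M\big)(D+\varepsilon T)+2ET\varepsilon.\tag{8}$$

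**General speeds.** Suppose that $T=\tau^*/(\alpha\beta)$. The weights $w^a_{ij}$ lie in $\alpha\beta_a[W_{ij}/2,2W_{ij}]$, so $d(P^a(T,0))\le1/4$ for each $a$. By (5) and (7),
$$\operatorname{osc}X(T)\le\tfrac14D+2E(\rho T+\kappa M)(D+\varepsilon T)+2T\varepsilon.\tag{9}$$

### 2.3 Iteration

Suppose that one of the following holds:

- **(A)** the speeds are constant and $E\,d(\alpha\beta T)\le1/4$;
- **(B)** $T=\tau^*/(\alpha\beta)$ and $\rho T\le1/20$.

Let $\bar E\ge E$ and $\bar T=\rho^{-1}\ln\bar E\ge T$. Choose $M_*>0$ with
$$M_*<r,\qquad M_*\le\frac{\Delta}{5m},\qquad 2\bar E^2\big(\bar T\omega(M_*)+\kappa M_*\big)\le\frac18 .$$
Set
$$\delta=\frac{M_*}{2\bar E},\qquad \varepsilon_0=\frac1{14\bar E^2}\min\Big\{\frac{M_*}{\bar T},\frac\iota m\Big\}.$$
These numbers depend only on $f$, $h$ and $\bar E$. When $M\le M_*$, inequality (8) in case (A), or (9) in case (B), gives
$$\operatorname{osc}X(T)\le\tfrac12D+3ET\varepsilon.\tag{10}$$

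Take a $\delta$-admissible solution with $\varepsilon\le\varepsilon_0$. Put
$$t_k=t_0+kT,\quad D_k=\operatorname{osc}X(t_k),\quad M_k=E(D_k+\varepsilon T),\quad b_k=\operatorname{dist}(x_1(t_k),U).$$
We claim that
$$D_k\le2^{-k}D_0+6ET\varepsilon,\qquad b_k\le7mE^2T\varepsilon+mED_0\sum_{0\le j<k}2^{-j}.\tag{11}$$
This holds for $k=0$. If it holds for $k$, then
$$M_k\le2^{-k}ED_0+7E^2T\varepsilon\le M_*,\qquad b_k\le\tfrac32mM_*\le\Delta/2 .$$
So §2.2 applies on $[t_k,t_{k+1}]$, and (10) gives the bound for $D_{k+1}$. By (6) and (7),
$$b_{k+1}\le(b_k-\iota T/2)_++mM_k .$$
Since $7mE^2\varepsilon\le\iota/2$, this gives the bound for $b_{k+1}$, proving (11).

On $[t_k,t_{k+1}]$ we have $\operatorname{osc}X(t)\le2M_k$. This proves (4) in both cases. We also have $\operatorname{dist}(x_1(t),U)\le b_k+mM_k\le\Delta/2$ at all times.

**Proof of (a)⇒(b) in Theorem 1.** Case (B) applies for $\alpha\ge20\rho\tau^*/\beta$, with $\bar E=e^{1/20}$. Then (4) is the required estimate, with $\theta=\tau^*/(\beta\ln2)$. ∎

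**Proof of Theorem 2(i) and (ii).** Case (A) gives (4). If $D_xf$ is Lipschitz, take $\bar E=E$. Since $T\le E/\rho$, we may take $M_*=cE^{-3}$, which gives the stated $\delta$.

Now let $g=0$ and $0<\mu<\alpha\gamma-\rho$. Choose $T'$ with $e^{\rho T'}d(\alpha\beta T')<e^{-\mu T'}$. By (8), applied with $T'$, there is $\delta'>0$ such that
$$\operatorname{osc}X(t)\le\delta'\quad\Longrightarrow\quad\operatorname{osc}X(t+T')\le e^{-\mu T'}\operatorname{osc}X(t).$$
By (4), the hypothesis holds after a delay that does not depend on the solution, and $\operatorname{osc}X(t)\le4E\operatorname{osc}X(t_0)$ throughout. This completes (ii).

For (i), take $T=3\tau/(\alpha\beta)$. Then $E\le e^{3/2}$ and $E\,d(3\tau)\le e^{-3/2}<1/4$. Apply (4), using $4e^{3/2}<18$, $42e^3<850$ and $(\ln2)/3>1/5$. ∎

## 3. Sharpness: proof of Theorem 2(iii)

Put $T=\tau/(\alpha\beta)$, and choose $\xi$ with $|\xi|=1$ and $\Gamma\xi=\beta\xi$. On vectors $\psi\otimes\xi$, the linearised flow at $0$ acts on $\psi$ as $e^{\sigma t}P_{\alpha\beta t}$. The assumed estimate passes to the linearisation. Choosing $\psi$ extremal for $d(\tau)=1/e$ gives $e^{\sigma T-1}\le Ce^{-\mu T}$, which is the first claim.

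Choose rows $i,j$ of $P_\tau$ at $\ell^1$ distance $2/e$. The distance between rows $i$ and $j$ of $P_t$ is nonincreasing in $t$, so it is at least $2/e$ for $t\le\tau$. Take $g_k=\varepsilon\psi_k(t)\xi$, with $\psi_k$ continuous and $|\psi_k|\le1$. Starting from $X(0)=0$,
$$x_i(T)-x_j(T)=\varepsilon\xi\int_0^Te^{\sigma(T-t)}\sum_k\big[(P_{\alpha\beta(T-t)})_{ik}-(P_{\alpha\beta(T-t)})_{jk}\big]\psi_k(t)\,dt+o(\varepsilon).$$
Let $\psi_k$ approximate the sign of the bracket in $L^1$. Since $2/e>1/2$, the integral can be made greater than $T/2$. ∎

## 4. Necessity

The implication (b)⇒(c) is immediate. We now assume (c) and prove (a).

### 4.1 From trees to all networks

Translate so that $0\in U$. Shrink $\delta$ so that $C\delta<1$ and $\{|x|\le\delta/2\}\subset U$. The solutions in (c) use $h$ only on the unit ball, and being split is a local property. So we may assume that $h$ has compact support. Let $\Lambda$ be its Lipschitz constant.

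After rescaling time by $\alpha$, the term $f$ becomes $\alpha^{-1}f(t/\alpha,x_i)$. This tends to zero locally uniformly as $\alpha\to\infty$. By Gronwall's inequality, the rescaled solutions converge on bounded time intervals to those of the *free system*
$$\dot x_i=\sum_jW_{ij}h(x_j-x_i).\tag{12}$$
Thus on every tree, solutions of (12) with $\|X(0)\|\le\delta/2$ satisfy $\operatorname{osc}X(t)\le C\operatorname{osc}X(0)$.

**Lemma 4.** *For every network, connected or not, solutions of (12) with $\|X(0)\|\le\delta/2$ satisfy $\|X(t)\|\le2C\|X(0)\|$ for $t\ge0$.*

*Proof.* By continuous dependence, we may assume that $W$ is rational. Fix a node $i$, a depth $D$, and an integer $N$ such that $NW$ has integer entries.

Build a tree as follows. The root has type $i$. Every vertex of type $j$ at depth less than $D$ has $NW_{jk}$ children of type $k$, for each $k$. Attach one extra leaf $o$ to the root, and regard it as the root's parent. Give vertices of type $j$ the initial value $x_j(0)$, and give $o$ the value $0$.

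Let $\xi_v(t)$ be the free solution on this unweighted undirected tree at time $t/N$. For $v\ne o$,
$$\dot\xi_v=\frac1N\sum_{c\text{ child of }v}h(\xi_c-\xi_v)+\frac1Nh(\xi_{\operatorname{parent}(v)}-\xi_v).$$
Let $e_l$ be the maximum of $|\xi_v-x_{\operatorname{type}(v)}|$ over vertices at depth $l$, or $0$ if there are none. Let $V$ be the largest row sum of $W$. Then
$$e_l(t)\le\Lambda V\int_0^t(e_l+e_{l+1})+\frac{t\|h\|_\infty}N\quad(l<D),\qquad e_D(t)\le(V+1)t\|h\|_\infty .$$
So $e=\max_l2^{-l}e_l$ satisfies
$$e(t)\le3\Lambda V\int_0^te+t\|h\|_\infty\big(N^{-1}+(V+1)2^{-D}\big).$$
As $N,D\to\infty$, Gronwall's inequality gives $\xi_{\rm root}(t)\to x_i(t)$. Also $|\xi_o(t)|\le t\|h\|_\infty/N\to0$. Finally, the bound for trees gives $|\xi_{\rm root}(t)-\xi_o(t)|\le2C\|X(0)\|$. ∎

**Lemma 5.** *$\Gamma$ is diagonalisable with positive eigenvalues.*

*Proof.* Linearising Lemma 4 gives $\|e^{-tL\otimes\Gamma}\|\le2C$ for all networks and all $t\ge0$. Apply this on the directed $n$-cycle to the real and imaginary parts of $x_k=e^{\pm2\pi\mathrm ik/n}\xi$. It follows that
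$$\exp\big(-t(1-e^{\pm2\pi\mathrm i/n})\Gamma\big)$$
is bounded uniformly in $n\ge2$ and $t\ge0$.

Taking $t=n|s|/(2\pi)$ and letting $n\to\infty$ shows that $e^{\mathrm is\Gamma}$ is bounded for $s\in\mathbb R$. So $\Gamma$ is diagonalisable with real eigenvalues. The case $n=2$ shows that they are nonnegative, and $\Gamma$ is invertible. ∎

Change coordinates so that $\Gamma$ is diagonal, and use the Euclidean norm from now on. For each distinct eigenvalue $b$, let $\Pi_b$ be the coordinate projection onto its eigenspace. Let $\beta$ be the least eigenvalue, and put
$$H=\Gamma^{-1}h,\qquad\text{so that } DH(0)=I.$$
From here on $\delta>0$ is a small number at our disposal. By Lemma 4 there is $C_1\ge1$, independent of $\delta$, such that:

**(S)** If all nodes of a free network start in the cube $Q=(-\delta,\delta)^m$, they stay in the ball $\Omega=\{|x|\le C_1\delta\}$.

Take $\delta$ so small that, for $|x|\le4C_1\delta$ and all $e\in\mathbb R^m$,
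$$\|DH(x)-I\|\le\tfrac14,\qquad\langle Dh(x)e,e\rangle\ge\tfrac\beta2|e|^2.\tag{13}$$

### 4.2 Two circuit elements

The first element is a long directed path. It delays the eigencomponents of a signal by different amounts.

**Lemma 6 (delay line).** *Let $u:\mathbb R\to\mathbb R^m$ be $C^3$, let $\ell>0$, and put*
$$\Phi(t,\xi)=\sum_b\Pi_b\,u(t-\xi/b).$$
*For $\eta=\ell/N$, let $z_0=u$ and*
$$\dot z_k=\eta^{-1}h(z_{k-1}-z_k),\qquad z_k(0)=\Phi(0,k\eta)\qquad(1\le k\le N).$$
*Then $z_N(t)\to\Phi(t,\ell)$ as $N\to\infty$, uniformly on bounded subintervals of $[0,\infty)$.*

*Proof.* Fix a bounded time interval. All implied constants are independent of $N$ and $k$.

Put $q_k=(z_{k-1}-z_k)/\eta$ for $k\ge1$. Define $q_0$ by $h(\eta q_0)=\eta\dot u$, using the local inverse of $h$. Then for $k\ge1$,
$$\dot q_k=\eta^{-2}\big(h(\eta q_{k-1})-h(\eta q_k)\big).$$
Put $\bar q_k(t)=-\Phi_\xi(t,k\eta)$. Since $\Phi$ is $C^3$ and $\Phi_t=-\Gamma\Phi_\xi$,
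$$\dot{\bar q}_k=\eta^{-1}\Gamma(\bar q_{k-1}-\bar q_k)+O(\eta).$$
The errors $e_k=q_k-\bar q_k$ satisfy $e_k(0)=O(\eta)$ and $e_0(t)=O(\eta)$. Let $e=\max_k|e_k|$.

While $e\le1$, the $q_k$ are uniformly bounded. So $Dh=\Gamma+O(\eta)$ on the segment from $\eta q_k$ to $\eta q_{k-1}$. Also $|q_{k-1}-q_k|=O(e+\eta)$. Hence
$$\dot e_k=\eta^{-1}\Gamma(e_{k-1}-e_k)+O(e+\eta).$$
Since $\Gamma$ is positive and diagonal, the maximum principle applies to each coordinate. It gives
$$e(t)\le O(\eta)+\int_0^tO(e+\eta).$$
By Gronwall's inequality, $e=O(\eta)$ on the whole interval when $N$ is large. Finally,
$$z_N=u-\eta\sum_{k=1}^Nq_k=u+\int_0^\ell\Phi_\xi\,d\xi+O(\eta)=\Phi(t,\ell)+O(\eta).\qquad∎$$

The second element is a node with two inputs. For $x,y\in\Omega$ and $0<w\le1$, consider the map
$$z\mapsto z+\frac{H(x-z)+wH(y-z)}{1+w}$$
on the closed ball of radius $|y-x|$ about $x$. By (13), this map is $\frac14$-Lipschitz, and it moves $x$ by at most $\frac54\frac w{1+w}|y-x|\le\frac58|y-x|$. So it maps the ball into itself and has a unique fixed point $\mu_w(x,y)$ there.

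This point satisfies
$$h(x-\mu_w)+w\,h(y-\mu_w)=0,\qquad\mu_w(x,x)=x,\qquad|\mu_w-x|=O(w).$$
Expanding the first equation gives
$$\mu_w(x,y)=x+wH(y-x)+O(w^2)\qquad(w\downarrow0).\tag{14}$$

### 4.3 A maximal programmable set

A *pattern* is a finite family $(I_j,z_j)$ of pairwise disjoint compact intervals $I_j\subset\mathbb R$ and values $z_j\in\mathbb R^m$.

A pattern is *realisable* if, for every $\epsilon>0$ and all sufficiently large $t_0$, there is a free network with initial data in $Q$ and a node $x$ such that
$$|x(t_0+t)-z_j|\le\epsilon\qquad\text{for all $j$ and all }t\in I_j.$$
The network may depend on $\epsilon$ and $t_0$.

A set $Z$ is *programmable* if every pattern with values in $Z$ is realisable. By (S), programmable sets lie in $\Omega$. In the constructions below, new nodes only receive input from existing nodes, so they do not affect them.

**Lemma 7.** *There is a compact set $R$ with $Q\subset R\subset\Omega$ such that*

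1. $R=\sum_b\Pi_bR$;
2. *$\mu_w(x,y)\in R$ for all $x,y\in R$ and $0<w\le1$.*

*Proof.* **The cube $Q$ is programmable.** Given a pattern with values in $Q$ and a large $t_0$, choose a smooth compactly supported $v:\mathbb R\to Q$ that equals $z_j$ on $t_0+I_j$. Put
$$u(t)=\sum_b\Pi_bv(t+\ell/b).$$
This takes values in $Q$, and for large $\ell$ it vanishes on $[0,\infty)$. For $t\ge0$ it is therefore the state of a node with no inputs and initial value $0$.

Feed this node into the delay line of Lemma 6. The initial data of the line lie in $Q$, and its output converges to $\Phi(t,\ell)=v(t)$.

**If $Z$ is programmable, so is $\sum_b\Pi_bZ$.** Let $z_j=\sum_b\Pi_bz_{j,b}$ with $z_{j,b}\in Z$. For large $\ell$ the intervals $I_j-\ell/b$, over all pairs $(j,b)$, are pairwise disjoint. Realise the pattern $(I_j-\ell/b,\ z_{j,b})$ by a node $u$, as accurately as we wish.

The function $u$ is $C^3$ because $h$ is $C^2$. Since $u(0)$ lies in the open set $Q$, we can extend $u$ to a $C^3$ function on $\mathbb R$ with values in $Q$ for $t\le0$. Feed $u$ into the delay line, whose initial data again lie in $Q$. For $t\in I_j$, its output at time $t_0+t$ approximates
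$$\sum_b\Pi_bu(t_0+t-\ell/b),$$
and this approximates $z_j$.

**If $Z$ is programmable and $0<w\le1$, so is $\{\mu_w(x,y):x,y\in Z\}$.** Let $z_j=\mu_w(x_j,y_j)$ with $x_j,y_j\in Z$. Extend each $I_j$ to the left by a small length $\eta>0$, obtaining disjoint intervals $I_j'$.

Realise the patterns $(I_j',x_j)$ and $(I'_j,y_j)$ with accuracy $\epsilon$ and the same $t_0$, by nodes $x$ and $y$ of two disjoint networks. Add a node with
$$\dot z=N\big(h(x-z)+w\,h(y-z)\big),\qquad z(0)=0.$$
By (S), $z$ stays in $\Omega$. Also $|z_j|\le3C_1\delta$. On $t_0+I_j'$, (13) and the equation defining $z_j$ give
$$\tfrac12\frac d{dt}|z-z_j|^2\le-\frac{N\beta}2|z-z_j|^2+2N\Lambda\epsilon\,|z-z_j|,$$
where $\Lambda$ is now the Lipschitz constant of $h$ in the present norm. Hence, on $t_0+I_j$,
$$|z-z_j|\le4C_1\delta\,e^{-N\beta\eta/2}+4\Lambda\epsilon/\beta .$$
This is arbitrarily small for large $N$ and small $\epsilon$.

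**Conclusion.** A pattern has finitely many values, so the union of a chain of programmable sets is programmable. By Zorn's lemma there is a maximal programmable set $R\supset Q$.

The closure of $R$ is programmable. So are the sets obtained from $R$ by the two operations above. Each of these sets contains $R$, and therefore equals $R$. ∎

### 4.4 The geometry of $R$

We use Nagumo's theorem [12]: if $R$ is closed, $F$ is locally Lipschitz, and $\operatorname{dist}(x+wF(x),R)=o(w)$ as $w\downarrow0$ for every $x\in R$, then $R$ is forward invariant under $\dot x=F(x)$.

**Step 1: $R$ has a Lipschitz gauge.** Let $x\in R$ and $|z|\le\delta/2$. Using the local inverse of $H$, put
$$y=x+H^{-1}(z-x)=z+O(\delta^2).$$
The implied constant does not depend on $\delta$. So if $\delta$ was chosen small enough, $y\in Q\subset R$.

By Lemma 7 and (14), $\operatorname{dist}(x+w(z-x),R)=O(w^2)$. Nagumo's theorem with $F(x)=z-x$ shows that $R$ contains the segment $[x,z]$.

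It follows that the gauge $p(x)=\inf\{t>0:x/t\in R\}$ satisfies
$$R=\{p\le1\},\qquad p(x+e)\le p(x)+2|e|/\delta .$$
Thus $p$ is Lipschitz and positively homogeneous. It is positive away from $0$ because $R$ is bounded.

**Step 2: a finest product decomposition.** Consider decompositions $\mathbb R^m=\bigoplus_aE_a$ into nonzero subspaces such that each $E_a$ lies in an eigenspace of $\Gamma$ and
$$R=\sum_a(R\cap E_a).$$
By Lemma 7, and since $0\in R$, the eigenspace decomposition is one of them. Choose one with the largest number of summands.

Fix $a$, and write $E=E_a$, $\pi=\pi_a$ and $E'=\ker\pi$. Then $\pi R=R\cap E$.

By Rademacher's theorem, $p|_E$ is differentiable almost everywhere in $E$. Let $\mathcal N\subset E^*$ be the set of its differentials at nonzero points. By homogeneity, each $\nu\in\mathcal N$ is the differential at a point $y$ with $p(y)=\nu(y)=1$.

Let $y'\in R\cap E$ and $v\in R\cap E'$. Then $y'+v\in R$, so $p(\pi\mu_w(y,y'+v))\le1$. Letting $w\downarrow0$ and using (14), we obtain
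$$\nu\big(\pi H(y'-y+v)\big)\le0.\tag{15}$$

We also need the following fact:
$$\text{if $e\in E$ and $\nu(e)\le0$ for all $\nu\in\mathcal N$, then $e=0$.}\tag{16}$$
Indeed, suppose $e\neq0$. Then $p|_E$ is nonincreasing in the direction $e$ on almost every line parallel to $e$, and by continuity on every such line. So $p(e)\le p(0)=0$, a contradiction. In particular, $\mathcal N$ spans $E^*$.

**Step 3: normals are left eigenvectors.** Taking $y'=y$ in (15) and using (16) gives
$$\pi H(v)=0\qquad(v\in R\cap E').\tag{17}$$
For such $v$, put $M(v)=\pi DH(v)|_E$.

If $\nu(e)<0$, then $y'=y+te$ lies in $R\cap E$ for small $t>0$. So (15) and (17) give $\nu(M(v)e)\le0$. A linear functional that is nonpositive on the half-space $\{\nu<0\}$ is a real multiple of $\nu$. Thus every $\nu\in\mathcal N$ is a left eigenvector of $M(v)$. Since $\mathcal N$ spans $E^*$, the map $M(v)$ is diagonalisable over $\mathbb R$.

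**Step 4: $M(v)$ is scalar.** Suppose it is not. Write $E=G_1\oplus G_2$, where $G_1$ is one eigenspace of $M(v)$ and $G_2\ne0$ is the sum of the others. Each $\nu\in\mathcal N$ vanishes either on $G_2$ (*type 1*) or on $G_1$ (*type 2*). We will show that
$$p(y_1+y_2)=\max\{p(y_1),p(y_2)\}\qquad(y_1\in G_1,\ y_2\in G_2).\tag{18}$$
This gives $R\cap E=(R\cap G_1)+(R\cap G_2)$, contradicting the choice in Step 2.

The set $\mathcal N$ is bounded, and $\pi H(e)=e+O(|e|^2)$ for $e\in E$. So (15) with $v=0$ gives a constant $K'$ such that
$$\nu(y')\le1+K'|y'-y|^2\qquad(y'\in R\cap E)\tag{19}$$
whenever $\nu$ is the differential of $p|_E$ at a point $y$ with $p(y)=1$.

By Fubini's theorem, for almost every pair $(y_1,y_2)$ of nonzero vectors, $p|_E$ is differentiable at $y_1+sy_2$ for almost every $s>0$. Fix such a pair. Call these values of $s$ *regular*, let $\nu_s$ be the differential, and give $s$ the type of $\nu_s$. Put
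$$\varphi(s)=p(y_1+sy_2),\qquad Y(s)=\frac{y_1+sy_2}{\varphi(s)}.$$
Both functions are locally Lipschitz on $(0,\infty)$. Euler's identity $\nu_s(y_1+sy_2)=\varphi(s)$ shows the following.

- At a point of type 1, $\nu_s(y_1)=\varphi(s)$ and $\varphi'(s)=0$.
- At a point of type 2, $\nu_s(y_2)=\varphi'(s)=\varphi(s)/s$.

Let $s<s'$ be regular points in a compact interval $J\subset(0,\infty)$, with $s$ of type 2 and $s'$ of type 1. Then
$$\nu_s(Y(s'))=\frac{s'\varphi(s)}{s\,\varphi(s')},\qquad\nu_{s'}(Y(s))=\frac{\varphi(s')}{\varphi(s)}.$$
Multiplying these and applying (19) gives
$$\frac{s'}s\le\big(1+K_J(s'-s)^2\big)^2$$
for a constant $K_J$. This is impossible when $s'-s$ is below a positive number depending on $J$.

Regular points are dense. If any point of type 2 lay to the left of a point of type 1, a fine chain of regular points between them would contain such a close pair. So all points of type 1 lie to the left of all points of type 2.

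Hence there is $s_*\in[0,\infty]$ such that $\varphi$ is constant on $(0,s_*)$ and $\varphi(s)/s$ is constant on $(s_*,\infty)$. We have $\varphi(0+)=p(y_1)>0$, and $\varphi(s)/s\to p(y_2)>0$ as $s\to\infty$. Therefore $0<s_*<\infty$, and by continuity
$$\varphi(s)=\max\{p(y_1),\,s\,p(y_2)\}.$$
Taking $s=1$ proves (18) for almost every pair, and hence for all pairs. This is the required contradiction.

**Step 5: conclusion.** The set $R\cap E'$ is a neighbourhood of $0$ in $E'$. On it we have $M(v)=c(v)I$, where $c$ is continuous and $c(0)=1$. By (17) and Taylor's theorem,
$$\pi H(y+v)=c(v)\,y+O(|y|^2),$$
uniformly for small $y\in E$ and $v\in E'$.

The matrix $\Gamma$ acts on each $E_a$ as a positive scalar $\beta_a$, so $\pi_ah=\beta_a\pi_aH$. Thus (3) holds with $c_a(x)=\beta_a\,c(x-\pi_ax)$. Since $a$ was arbitrary, $h$ is split. This completes the proof of Theorem 1. ∎

## 5. Scope of the hypotheses

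The paper [1] allows signed weights and $C^1$ couplings. Network-independent constants fail under either relaxation, even when $\Gamma=I$.

**Signed weights.** Take $h(x)=x$ and $f=0$, with nonzero weights $W_{21}=1$, $W_{32}=k$ and $W_{31}=1-k$. The spectrum of $L$ is $\{0,1,1\}$ for every $k$. From the data $(0,a,0)$ we get $x_3(t)=k\alpha te^{-\alpha t}a$. So the overshoot is at least $k/e$ for every $\alpha$.

**$C^1$ couplings.** Take $h(u,v)=(u+|v|^{3/2},v)$. Consider the free system on the path $0,\dots,N$, where each interior node receives unit input from both neighbours and the two ends receive none. Start from $u_k=0$ and $v_k=\delta k/N$. Then $v$ is stationary and
$$u_k(t)\to(\delta/N)^{3/2}\,k(N-k)\qquad(t\to\infty).$$
The maximum of this limit is unbounded in $N$. The proof of Lemma 4 uses only that $h$ is Lipschitz, so (c) fails.

For split couplings with non-constant speeds, we have proved a threshold in terms of the robust time $\tau^*$. I do not know whether $\tau$ suffices in that case.
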